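\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\title[Short time large deviations of the blow-up time]
{Short time large deviations of the blow-up time for the nonlinear
Schr\"odinger equation with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real multiplicative noise can make solutions of the focusing supercritical
Schr\"odinger equation blow up before any time $T$. The size of this
probability is determined as $T$ goes to zero. For a noise which is smooth in
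space, its logarithm is at most $-cT^{-3}$ for all data in $H^1$, with an
explicit constant given by the cost of a caustic. For compactly supported data
and a nondegenerate noise there is a lower bound of the same order. The exact
limit is computed for a fluctuating trap, and for the worst data in dimension
one. For rougher noises in dimension three the sharp exponent for the worst
data is obtained, and it is smaller than $3$. The estimates are uniform in the
intensity of the noise.
\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation describes an intense light
beam or an attractive condensate. Rapid fluctuations of the refractive index,
or of the trap, enter as a real random potential. The equation then reads
\begin{equation}\label{nls}
i\,du+(\Delta u+|u|^{2\sigma}u)\,dt=\sqrt\eps\,u\circ dW,
\qquad u(0)=u_0\in H^1(\R^d).
\end{equation}
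Here $W$ is a real Wiener process which is colored in space, $\circ$ is the
Stratonovich product, and $\eps\in(0,1]$. We take $d\le3$ and a power which is
supercritical for the mass and subcritical for the energy. The blow-up time is
denoted by $\T$.

Without noise, $\T$ is bounded from below on bounded sets of $H^1$. De Bouard
and Debussche \cite{dBD2} proved that a nondegenerate noise destroys this
property: for regular and localized data, $\PP(\T\le T)>0$ for every $T>0$.
Their argument is by contradiction and gives no value to this probability.
Gautier \cite{G} proved a uniform large deviation principle for \eqref{nls}.
He deduced that $\PP(\T\le T)$ is exponentially small in $1/\eps$ when $T$ is
fixed and less than the deterministic lifespan. The lower bound of that
principle is void here, because the set of paths which blow up before $T$ has
empty interior. Short times were considered recently by Fan and Wang
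\cite{FW}. For the cubic equation in $\R^3$ they showed that
\[
\log\PP(\T\le T)\le -c\,T^{-\beta}\qquad\text{for some }\beta>0 .
\]
To our knowledge this is the best estimate available, and neither the true
exponent nor a quantitative lower bound was known. Related work treats the
energy-critical power \cite{MR}, and noises which do not conserve the mass and
may prevent blow-up \cite{BRZ,SZZ}.

In this article the exponent is found. It is equal to $3$ when the noise has
more than two derivatives in space, whatever the dimension and the power. The
reason is that the noise has to act as a lens. To focus a wave within time $T$
takes a potential of size $T^{-2}$, whose action is $T^{-3}$. The constants
are explicit, and for a fluctuating harmonic trap of finite depth we obtain
\[
\lim_{T\to0}\eps T^3\log\PP(\T\le T)=-\frac{\Gamma(1/4)^8}{6144\,\pi^2}
\]
for every nonzero datum supported in the trap. When the noise has only
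$\gamma\in(1,2)$ derivatives, small lenses are cheaper than large ones. For
the cubic equation in $\R^3$ the sharp exponent on balls of $H^1$ is then
$(5+2\gamma)/3$.

The proof follows the scheme of Azencott \cite{Az}, in the form given to it
for NLS in \cite{G}. It has three parts: an almost continuity property, which
says that the solution behaves well while the noise is close to a control;
exponential tail estimates after localization; and a change of measure. In the
present regime the first part cannot be applied to $u$. The relevant controls
turn the phase by an angle of order $1/T$, so a small relative change of the
control changes $u$ completely. We apply it instead to the phase. Its gradient
solves a forced Burgers equation, which explodes at the first caustic. The
main point is to show that an $H^1$ solution is very unlikely to blow up
before its phase does. For this we measure the Hamiltonian relative to the
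phase and follow the mass along the rays.

Several tools come from elsewhere. Modulated energies go back to Brenier
\cite{Br}, and Carles \cite{Ca} removed a potential from NLS through a
Hamilton--Jacobi equation. Borell's inequality \cite{Bo} replaces the usual
covering of the level sets, as in \cite{Le}. The lower bound uses the virial
argument of Glassey \cite{Gl} in its pseudo-conformal form; the role of a
quadratic phase in deterministic blow-up is studied in \cite{HPR}. For rays in
a random medium, the law $\exp(-cT^{-3})$ for an early caustic, with an
elliptic integral in the constant, was found by Kulkarny and White \cite{KW}.

Section \ref{s2} fixes the notations and states the theorem. Section \ref{s3}
contains the tools and Section \ref{s4} the proof. In Section \ref{s5} the
theorem is applied to two families of noises, for which exact limits are
obtained.

\section{Notations and preliminaries}\label{s2}

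\subsection{Notations}
Throughout, $d\in\{1,2,3\}$ and $\sigma>2/d$, with $\sigma<2$ if $d=3$. We set
\[
s_c=\frac d2-\frac1\sigma\in(0,1),\qquad p=2\sigma+2,\qquad q=2+\frac2\sigma .
\]
Then $1/p+1/q=1/2$, $d\sigma-2=2\sigma s_c$, $q-d=2-2s_c$, $p>d\sigma$ and
$2<q<6$. The norm of $L^r(\R^d)$ is $\|\cdot\|_r$, matrices carry the operator
norm, and repeated indices are summed. We fix $\nu=1$ if $d=1$, any
$\nu\in(2s_c,2)$ if $d=2$, and $\nu=2$ if $d=3$. In all cases $\nu>2s_c$, and
the Sobolev embeddings give
\begin{equation}\label{morrey}
\|u\|_{L^2(B(x,L))}\le CL^{\nu/2}\|u\|_{H^1},\qquad 0<L\le1 .
\end{equation}

The lemniscate cosine solves $\cl''=-2\cl^3$ with $\cl(0)=1$ and $\cl'(0)=0$.
It satisfies $\cl'^2+\cl^4=1$ and decreases until its first zero
\[
\omega=\int_0^1\frac{dx}{\sqrt{1-x^4}}=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}} .
\]
An integration by parts gives $\int_0^\omega\cl^4=\omega/3$ and
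$\int_0^\omega\cl'^2=2\omega/3$. We set
\[
I_*=\frac{\omega^4}{6}=\frac{\Gamma(1/4)^8}{6144\,\pi^2}.
\]

A \emph{lens of aperture $a$} is a real function $\psi\in W^{2,\infty}(\R^d)$
such that $\nabla\psi(x)=x$ for $|x|\le a$. It satisfies
\begin{equation}\label{lens}
|\nabla\psi(x)-x|\le(1+\|\nabla^2\psi\|_\infty)(|x|-a)_+ .
\end{equation}

\subsection{The noise}
We write $W=\Phi W_c$, where $W_c$ is a cylindrical Wiener process on
$L^2(\R^d,\R)$ and $\Phi\ne0$. For some $\gamma>1$, and with $k=\gamma+d/2$,
we assume
\begin{itemize}
\item[(A$_\gamma$)] $\Phi$ is Hilbert--Schmidt into $H^1(\R^d,\R)$ and bounded
into $H^k(\R^d,\R)$.
\end{itemize}
If $(e_n)$ is an orthonormal basis, then $\sum(\Phi e_n)^2$ and
$f=\sum|\nabla\Phi e_n|^2$ belong to $L^1\cap L^\infty$. Hence $W$ takes its
values in $W^{1,r}$ for every $r\in[2,\infty)$. We set
\[
\|\psi\|_\Phi=\inf\{\|g\|_2:\Phi g=\psi\},\qquad
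\Lambda=\sup_{\|g\|_2\le1}\|\nabla^2\Phi g\|_\infty .
\]
When $\gamma>2$ we have $0<\Lambda<\infty$, and $\Lambda^2$ is the largest
variance of a second directional derivative of $W(1)$. One statement needs a
local nondegeneracy condition:
\begin{itemize}
\item[(N)] the range of $\Phi$ contains all real $H^k$ functions supported in
some fixed ball centered at $0$.
\end{itemize}
For such functions $\|\psi\|_\Phi\le C\|\psi\|_{H^k}$, by the closed graph
theorem.

\subsection{The solution and its balance laws}
The following is proved in \cite{dBD1}, see also \cite[Section 2]{G}. Assume
that $\Phi$ is Hilbert--Schmidt into $H^1$ and radonifying into $W^{1,r}$ for
some $r>2d$; this follows from (A$_\gamma$). Then \eqref{nls} has a unique
maximal solution, with paths in $C([0,\T);H^1)$. The $H^1$ norm is unbounded
on $[0,\T)$ when $\T<\infty$, and $\|u\|_2$ is constant. For $d=3$ the paths
are also locally in $L^{10}_tW^{1,30/13}_x\subset L^{10}_{t,x}$. Thus
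$|u|^{2\sigma}u$ is locally in $L^1_tL^2_x$ in all cases.

We write $\Xi=\sqrt\eps\,W$ and
\[
\rho=|u|^2,\quad j=\Im(\bar u\nabla u),\quad U=\|u\|_p^p,\quad
H=\|\nabla u\|_2^2-\frac{U}{\sigma+1}.
\]
Before $\T$ we have, in the sense of distributions in $x$,
\begin{align}
d\rho&=-2\dv j\,dt,\label{mass}\\
dj_m&=-\partial_l\Sigma_{ml}\,dt-\rho\,\partial_m d\Xi,\label{mom}\\
dH&=-2\int j\cdot\nabla d\Xi\,dx+\eps\int\rho f\,dx\,dt,\label{ham}
\end{align}
where
$\Sigma_{ml}=2\Re(\partial_mu\,\partial_l\bar u)-\frac12\partial_m\partial_l\rho
-\frac{\sigma}{\sigma+1}|u|^p\delta_{ml}$.
Identity \eqref{ham} is proved in \cite{dBD1}. The other two are the local
forms of the virial identities of \cite{dBD2}. They follow from It\^o's
formula for $u$ mollified in space, and the regularity above suffices to pass
to the limit. If $xu_0\in L^2$, truncation of the weight shows that $xu$ stays
in $L^2$, and that \eqref{mass} and \eqref{mom} can be tested against $|x|^2$
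and $x$ respectively.

\subsection{The short time large deviations}
For $R>0$ let
\[
\mathcal P_R(\eps,T)=\sup_{\|u_0\|_{H^1}\le R}\PP(\T\le T).
\]

\begin{thrm}\label{main}
Assume {\rm(A$_\gamma$)} and let $R>0$.
\begin{enumerate}
\item[(i)] If $\gamma>2$, then
\[
\limsup_{T\to0}\ \sup_{0<\eps\le1}\ \eps T^3\log\mathcal P_R(\eps,T)
\le-\frac{I_*}{\Lambda^2}.
\]
\item[(ii)] Let $\psi$ be a lens of aperture $a$ in the range of $\Phi$. If
$u_0\in H^1$ is nonzero and vanishes for $|x|>a$, then
\[
\liminf_{T\to0}\ \inf_{0<\eps\le1}\ \eps T^3\log\PP(\T\le T)
\ge-I_*\|\psi\|_\Phi^2 .
\]
\item[(iii)] If $d=3$, $1<\gamma<2$ and {\rm(N)} holds, there are $c,C,T_0>0$
such that, for $T\le T_0$ and $0<\eps\le1$,
\[
\exp\Big(-\frac{C}{\eps T^{\beta}}\Big)\le\mathcal P_R(\eps,T)\le
\exp\Big(-\frac{c}{\eps T^{\beta}}\Big),\qquad
\beta=3-\frac{2(2-\gamma)s_c}{1+s_c}.
\]
The upper bound does not use {\rm(N)}.
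\end{enumerate}
\end{thrm}

\begin{rmrk}
The constants in (i) and (ii) depend neither on $\sigma$ nor on the size of
the datum. They agree in the cases treated in Section \ref{s5}. For a general
noise they differ, and we do not prove that the limit exists. The exponent in
(iii) is that of the worst data in the ball; these depend on $T$.
\end{rmrk}

\begin{rmrk}
We may let $\eps\to0$ first. For short times, (i) and (ii) then give the order
of the rate in \cite[Section 5]{G}, together with the lower bound which is
missing there.
\end{rmrk}

\section{The main tools}\label{s3}

From now on $C$ and $c$ are positive constants which may change from line to
line. They never depend on $T$ or $\eps$. We fix an even real function
$\pi_0\in C_c^\infty(\R^d)$ equal to $1$ near $0$. For $L\in(0,1]$, $\Pi$ is
the Fourier multiplier $\pi_0(L\xi)$.

\subsection{The Hamiltonian relative to a phase}
For a real vector field $v(t,x)$ let
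\[
Du=(\nabla-iv)u,\quad j_v=\Im(\bar uDu)=j-\rho v,\quad K=\|Du\|_2^2,\quad
H_v=K-\frac U{\sigma+1}.
\]
Note that $\nabla\rho=2\Re(\bar uDu)$ and $|\nabla|u||\le|Du|$. We split
$\Xi=\Xi^\flat+\Xi^\sharp$ and take for $v$ the solution of
\begin{equation}\label{burgers}
dv+2(v\cdot\nabla)v\,dt=-\nabla d\Xi^\flat,\qquad v(0)=0 .
\end{equation}
Two cases are used.
\begin{itemize}
\item[(a)] $\Xi^\flat=\Pi\Xi$. Then $w=v+\nabla\Pi\Xi$ solves a quasilinear
transport equation whose coefficients are continuous in time with values in
every $H^n$. The classical energy method gives a unique adapted solution in
every $H^n$, up to a stopping time $\tau_v$. It is a gradient, and
$\|\nabla v\|_\infty$ is unbounded on $[0,\tau_v)$ if $\tau_v<\infty$.
\item[(b)] $\Xi^\flat=\frac12|x|^2\int_0^th$ with $h$ deterministic, and
$xu_0\in L^2$. Then $v=\frac{\dot\alpha}{2\alpha}x$, where
$\ddot\alpha=-2h\alpha$, $\alpha(0)=1$ and $\dot\alpha(0)=0$, as long as
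$\alpha>0$.
\end{itemize}
We set $f^\sharp=\sum|\nabla(1-\Pi)\Phi e_n|^2$ in case (a) and $f^\sharp=f$
in case (b). Under (A$_\gamma$), $f^\sharp\le C$ uniformly in $L$.

\begin{lmm}\label{modul}
As long as $u$ and $v$ exist,
\[
dH_v=\mathcal D\,dt+\eps\int\rho f^\sharp\,dx\,dt
-2\int j_v\cdot\nabla d\Xi^\sharp\,dx,
\]
where
\[
\mathcal D=\int\Big(-4\,\partial_lv_m\,\Re(D_mu\,\overline{D_lu})
+\frac{2\sigma}{\sigma+1}\,|u|^p\dv v-\nabla\dv v\cdot\nabla\rho\Big)dx .
\]
\end{lmm}

\begin{proof}
We have $H_v=H-2\int v\cdot j+\int|v|^2\rho$. In case (a), $v$ and $|v|^2$ are
semimartingales in every $H^n$, while $j$ and $\rho$ are semimartingales in
$H^{-n}$ for large $n$. So It\^o's product rule applies, as it does in case
(b). With \eqref{mass}, \eqref{mom} and \eqref{burgers} it gives
\begin{align*}
-2\,d\!\int v\cdot j={}&\int\partial_lv_m(4j_mv_l-2\Sigma_{ml})\,dt
+2\int\big(\rho v\cdot\nabla d\Xi+j\cdot\nabla d\Xi^\flat\big)\\
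&-2\int\rho\,d\langle\partial_m\Xi^\flat,\partial_m\Xi\rangle,\\
d\!\int|v|^2\rho={}&4\int\partial_lv_m(v_mj_l-\rho v_mv_l)\,dt
-2\int\rho v\cdot\nabla d\Xi^\flat
+\int\rho\,d\langle\partial_m\Xi^\flat,\partial_m\Xi^\flat\rangle .
\end{align*}
Add \eqref{ham}. The brackets sum to $\eps\int\rho f^\sharp\,dt$, and the
terms with $d\Xi$ and $d\Xi^\flat$ sum to
$-2\int j_v\cdot\nabla d\Xi^\sharp$. The rest is $\mathcal D\,dt$, since
\[
\Re(D_mu\,\overline{D_lu})=\Re(\partial_mu\,\partial_l\bar u)
-v_mj_l-v_lj_m+\rho v_mv_l .\qedhere
\]
\end{proof}

\subsection{Transport of the mass along the rays}
The next lemma makes $H_v$ coercive up to very large values of $K$. It takes
the place of the Strichartz estimates.

\begin{lmm}\label{local}
Let $\|u_0\|_{H^1}\le R$ and $t<\T$, and assume
$\int_0^t\|\nabla v\|_\infty\le C_0$. For $L\in(0,1]$ set
$r=L^{-1}\int_0^tK^{1/2}$. Then, with $C=C(R,C_0)$,
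\begin{gather}
\sup_x\|u(t)\|_{L^2(B(x,L))}\le C(L^{\nu/2}+r),\label{loc1}\\
U(t)\le C\Big(1+(L^{\nu/2}+r)^{p-d\sigma}K(t)^{d\sigma/2}
+L^{-d\sigma}r^p\Big).\label{loc2}
\end{gather}
\end{lmm}

\begin{proof}
The flow $X$ of $2v$ is bi-Lipschitz with constant $e^{2C_0}$. Take
$0\le\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^d}\chi(y-n)^2=1$, and
define $\chi_n$ by $\chi_n(t,X(t,y))=\chi(y/L-n)$. Then $\sum\chi_n^2=1$ and
$\sum|\nabla\chi_n|^2\le CL^{-2}$. A ball of radius $L$ meets a bounded number
of the supports.

Let $\mu_n=\|\chi_nu\|_2$. By \eqref{mass},
$\frac d{dt}\mu_n^2=4\int\chi_n\nabla\chi_n\cdot j_v$. Hence
\[
\mu_n(t)\le\mu_n(0)+r_n,\qquad
r_n=2\int_0^t\big\||\nabla\chi_n|Du\big\|_2 ,
\]
and $\|(r_n)\|_{\ell^2}\le Cr$ by Minkowski's inequality. Together with
\eqref{morrey} this gives $\sup\mu_n(t)\le C(L^{\nu/2}+r)$, and so
\eqref{loc1}.

The Gagliardo--Nirenberg inequality for $\chi_n|u|$ gives
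\[
\|\chi_nu\|_p^p\le C\mu_n^{p-d\sigma}
\Big(\|\chi_nDu\|_2+L^{-1}\sum_{|n'-n|\le C}\mu_{n'}\Big)^{d\sigma}.
\]
We sum over $n$ and use $d\sigma\ge2$. This yields
\[
U\le C(\sup\mu_n)^{p-d\sigma}K^{d\sigma/2}+CL^{-d\sigma}\sum\mu_n^p .
\]
By H\"older's inequality, $\sum\mu_n(0)^p\le CL^{d\sigma}\|u_0\|_p^p$. Also
$\sum r_n^p\le Cr^p$, and \eqref{loc2} follows.
\end{proof}

\subsection{The cost of a caustic}

\begin{lmm}\label{ricc}
Let $0<\vartheta<\omega^2/\sqrt3$. There is $C_\vartheta$ with the following
property. Let $T'\le T$, and let $S$ be an absolutely continuous path of
symmetric matrices on $[0,T']$ such that
\[
S(0)=0,\qquad|\dot S+2S^2|\le b,\qquad
\|b\|_{L^2(0,T')}\le\vartheta T^{-3/2}.
\]
Then $|S|\le C_\vartheta/T$ on $[0,T']$.
\end{lmm}

\begin{proof}
We first check that every $\varphi\in H^1(0,a)$ with $\varphi(a)=0$ satisfies
\begin{equation}\label{sob}
\int_0^a\dot\varphi^2\ge\frac{2\omega^2}{\sqrt3}\,a^{-3/2}
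\Big(\int_0^a\varphi^4\Big)^{1/2}.
\end{equation}
By compactness the quotient has a nonnegative minimizer. It solves
$\ddot\varphi=-c\varphi^3$ with $\dot\varphi(0)=0$, so it is a multiple of
$\cl(\omega t/a)$. This function gives equality in \eqref{sob}.

The largest eigenvalue of $S$ is at most $\int b\le\vartheta/T$. Let $y$ be
the negative part of the smallest one. It is absolutely continuous, and
$\dot y\le2y^2+b$ almost everywhere. Fix $t\le T'$ and let
$\varphi(t')=\exp(-2\int_0^{t'}y)$ on $[0,t]$. Then
$(y\varphi^2)'\le b\varphi^2-\dot\varphi^2/2$, so
\[
y(t)\varphi(t)^2+\frac12\int_0^t\dot\varphi^2\le
\vartheta T^{-3/2}\Big(\int_0^t\varphi^4\Big)^{1/2}.
\]
Define $\eta>0$ by $\vartheta(1+\eta)^{3/2}=\omega^2/\sqrt3$. Extend $\varphi$
affinely so that it vanishes at $t+\eta T$. By \eqref{sob} the right-hand side
is at most $\frac12\int_0^t\dot\varphi^2+\varphi(t)^2/(2\eta T)$. Thus
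$y(t)\le1/(2\eta T)$.
\end{proof}

\subsection{Exponential tail estimates}
Two classical inequalities are used. Let $Z$ be a continuous local martingale
on a stochastic interval, with $Z_0=0$. For $x,y>0$, the maximal inequality
for the supermartingale $\exp(Z/y-\langle Z\rangle/2y^2)$ gives
\begin{equation}\label{mart}
\PP\Big(\exists t:\ Z_t\ge xy+\frac{\langle Z\rangle_t}{2y}\Big)\le e^{-x}.
\end{equation}
Next let $E=C([0,T];H^1\cap W^{1,6})$, and let $\mathcal K$ be the set of
paths $\int_0^\cdot\Phi g$ with $\|g\|_{L^2(0,T;L^2)}\le1$. This is the unit
ball of the Cameron--Martin space of $W$. Borell's inequality \cite{Bo,Le}
states that, for a closed set $A\subset E$ with $\PP(W\in A)\ge1/2$,
\begin{equation}\label{borell}
\PP(W\notin A+x\mathcal K)\le e^{-x^2/2},\qquad x>0 .
\end{equation}
The variances which enter these inequalities are given by the next lemma.

\begin{lmm}\label{smooth}
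Let $\gamma\ne2$. There is $C_\Phi>0$ such that the following holds, with
$\lambda=C_\Phi L^{\gamma-2}$ if $\gamma<2$ and
$\lambda=\Lambda+C_\Phi L^{\gamma-2}$ if $\gamma>2$. For $F=\Pi\Phi g$,
\begin{equation}\label{low}
\|\nabla F\|_\infty\le C\|g\|_2,\quad
\|\nabla^2F\|_\infty\le\lambda\|g\|_2,\quad
\|\nabla^3F\|_q\le C\lambda L^{d/q-1}\|g\|_2 .
\end{equation}
If $\mathcal C$ runs over a tiling of $\R^d$ by cubes of side $L$, then
\begin{equation}\label{high}
\sum_n\Big(\int J\cdot\nabla(1-\Pi)\Phi e_n\Big)^2\le
CL^{2\gamma-2}\sum_{\mathcal C}\|J\|_{L^1(\mathcal C)}^2 .
\end{equation}
\end{lmm}

\begin{proof}
The first bound in \eqref{low} is the Sobolev embedding. The Cauchy--Schwarz
inequality in Fourier variables bounds $\|\nabla^2\Pi\Phi g\|_\infty$ if
$\gamma<2$, and $\|\nabla^2(1-\Pi)\Phi g\|_\infty$ if $\gamma>2$, by
$CL^{\gamma-2}\|g\|_2$. This is the second bound. For the third, let
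$\gamma'=\min(\gamma,2)$. The Hausdorff--Young and H\"older inequalities give
\[
\|\nabla^3F\|_q\le
C\|\langle\xi\rangle^{3-\gamma'-d/2}\|_{L^p(|\xi|\le C/L)}\|g\|_2
\le CL^{\gamma'-3+d/q}\|g\|_2,
\]
because $3-\gamma'-d/q>0$.

Since $k-1>d/2$, the Sobolev embedding on unit cubes gives, after rescaling,
\[
\sum_{\mathcal C}\|G\|^2_{L^\infty(\mathcal C)}\le
CL^{-d}\int\langle L\xi\rangle^{2k-2}|\hat G|^2d\xi .
\]
For $G=\nabla(1-\Pi)\Phi g$ the right-hand side is at most
$CL^{2\gamma-2}\|g\|_2^2$. The left-hand side of \eqref{high} is the supremum
of $(\int J\cdot G)^2$ over $\|g\|_2\le1$, so \eqref{high} follows.
\end{proof}

\section{Proof of the theorem}\label{s4}

In Sections \ref{s41} and \ref{s42} we assume $\gamma\neq2$, we are in case
(a), and we choose
\begin{equation}\label{scales}
L=T^{2s_c/(\nu+2s_c)},\qquad N=L/T,\qquad\text{so that}\quad L^\nu N^{2s_c}=1 .
\end{equation}
As $T\to0$ we have $L\to0$ and $NL=L^2/T\to\infty$, since $\nu>2s_c$. In
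particular $L\ge T^{1/2}$. Note also that $\lambda\ge c$.

\subsection{Almost continuity of the phase}\label{s41}

\begin{prpstn}\label{phase}
Let $0<\vartheta<\omega^2/\sqrt3$. There is $C$ such that, for $T$ small and
$\eps\le1$, the following holds outside an event of probability at most
$\exp(-\vartheta^2/(2\eps\lambda^2T^3))$. We have $\tau_v>T$, and on $[0,T]$
\begin{equation}\label{vb}
\|\nabla v\|_\infty\le\frac CT,\qquad
\|\nabla^2v\|_q\le\frac CT\,L^{d/q-1}.
\end{equation}
\end{prpstn}

\begin{proof}
{\bf Step 1: The noise is a control plus a small path.} By Brownian scaling,
$\PP(\|W\|_E\le C\sqrt T)\ge1/2$. We apply \eqref{borell} with
$x=\vartheta/(\sqrt\eps\,\lambda T^{3/2})$. Outside an event of the stated
probability,
\[
\Xi=B+\int_0^\cdot\Phi g,\qquad\|B\|_E\le C\sqrt T,\qquad
\lambda\|g\|_{L^2(0,T;L^2)}\le\vartheta T^{-3/2}.
\]
This decomposition is not adapted, but the rest of the proof is pathwise. Let
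$F=\Pi\Phi g$ and $z=\Pi B$. Bernstein's inequalities give, for $1\le n\le4$,
\begin{equation}\label{zb}
\|\nabla^nz\|_\infty\le C\sqrt T\,L^{1/2-n},\qquad
\|\nabla^nz\|_q\le C\sqrt T\,L^{1-n}.
\end{equation}
Let $w=v+\nabla z$, $S=\nabla w$ and $Q=\nabla^2z$. Both matrices are
symmetric, and $\nabla v=S-Q$. With a dot for $\partial_t+2v\cdot\nabla$,
equation \eqref{burgers} becomes
\begin{equation}\label{wS}
\dot w=-\nabla F+2Qv,\qquad
\dot S+2(S-Q)^2=-\nabla^2F+2v\cdot\nabla Q .
\end{equation}

{\bf Step 2: No caustic forms.} Since $L\ge T^{1/2}$, \eqref{zb} gives
\[
|\nabla z|\le CT^{1/4},\qquad|Q|\le CT^{-1/4},\qquad|\nabla Q|\le CT^{-3/4}.
\]
By \eqref{low}, $\int_0^T\|\nabla F\|_\infty\le C/T$. The first equation in
\eqref{wS} and Gronwall's lemma then give $|v|\le C/T$ on
$[0,T]\cap[0,\tau_v)$.

Fix $\vartheta'\in(\vartheta,\omega^2/\sqrt3)$. As long as
$\|S\|_\infty\le2C_{\vartheta'}/T$, the second equation gives along each ray
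\[
|\dot S+2S^2|\le\lambda\|g(t)\|_2+CT^{-7/4}.
\]
The $L^2(0,T)$ norm of the right-hand side is at most
$(\vartheta+CT^{1/4})T^{-3/2}$, which is less than $\vartheta'T^{-3/2}$ for
small $T$. Lemma \ref{ricc} improves the bound to
$\|S\|_\infty\le C_{\vartheta'}/T$. By continuity this bound persists. Hence
$\tau_v>T$, and the first part of \eqref{vb} holds.

{\bf Step 3: Second derivatives.} Differentiate the equation for $S$ and use
$|v|+|\nabla v|\le C/T$. We obtain
\[
|(\partial_t+2v\cdot\nabla)\nabla S|\le\frac CT|\nabla S|+|\nabla^3F|
+\frac CT\big(|\nabla^3z|+|\nabla^4z|\big).
\]
We integrate along the flow, whose Jacobian is bounded above and below, and
take $L^q$ norms. By \eqref{low} and \eqref{zb},
\[
\|\nabla S\|_q\le C\lambda L^{d/q-1}\int_0^T\|g\|_2\,dt+C\sqrt T\,L^{-3}
\le\frac CT\,L^{d/q-1}.
\]
Here we used $\sqrt TL^{-3}\le1/T$ and $d<q$. The same bound holds for
$\nabla Q$, and hence for $\nabla^2v$.
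\end{proof}

\subsection{The upper bound}\label{s42}

\begin{prpstn}\label{upper}
Let $R>0$ and $0<\vartheta<\omega^2/\sqrt3$. There is $c>0$ such that, for $T$
small and $\eps\le1$,
\[
\mathcal P_R(\eps,T)\le\exp\Big(-\frac{\vartheta^2}{2\eps\lambda^2T^3}\Big)
+\exp\Big(-\frac{cL^{4-2\gamma}}{\eps T^3}\Big).
\]
\end{prpstn}

\begin{proof}
Let $\delta\in(0,1]$, to be chosen, and set
\[
K_*=\delta L^\nu N^2=\delta N^{2-2s_c}.
\]
This tends to infinity as $T\to0$. Below, $C$ does not depend on $\delta$, and
$o(1)$ refers to $T\to0$ with $\delta$ fixed. Let
$Z=-2\int_0^\cdot\int j_v\cdot\nabla d\Xi^\sharp$ on $[0,\T\wedge\tau_v)$. We
use \eqref{mart} with
\[
y=\eps TL^{2\gamma-2+\nu},\qquad
x=\frac{\delta^{\sigma s_c}K_*}{y}
=\delta^{1+\sigma s_c}\frac{L^{4-2\gamma}}{\eps T^3}.
\]
It is enough to show that $\T>T$ outside the exceptional events of
\eqref{mart} and of Proposition \ref{phase}. Suppose that $\T\le T$. Since $v$
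is bounded and $K(0)\le R^2$, there is a first time $\tau<\T$ at which
$K=K_*$. We work on $[0,\tau]$.

{\bf Step 1: The potential energy.} In Lemma \ref{local} we have
$r\le TK_*^{1/2}/L\le L^{\nu/2}$. By \eqref{scales},
$L^{\nu\sigma}N^{d\sigma}=N^2$. Therefore
\[
L^{\nu(p-d\sigma)/2}K_*^{d\sigma/2}=\delta^{\sigma s_c}K_*,\qquad
L^{\nu p/2-d\sigma}=L^\nu N^2(NL)^{-d\sigma}=o(1)K_* .
\]
So \eqref{loc2} gives $U\le C(\delta^{\sigma s_c}+o(1))K_*$.

{\bf Step 2: The drift.} By \eqref{vb} and the inequalities of H\"older and
Young,
\[
\Big|\int\nabla\dv v\cdot\nabla\rho\Big|\le
\frac CT\,L^{d/q-1}U^{1/p}K^{1/2}\le\frac CT\big(L^{d-q}+U+K\big).
\]
Now $L^{d-q}=N^{2-2s_c}(NL)^{2s_c-2}=o(1)K_*$. Hence
\[
|\mathcal D|+\eps\int\rho f^\sharp\le
\frac CT\Big(K+(\delta^{\sigma s_c}+o(1))K_*\Big).
\]

{\bf Step 3: The martingale.} By \eqref{loc1},
\[
\sum_{\mathcal C}\|j_v\|^2_{L^1(\mathcal C)}\le
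K\sup_{\mathcal C}\|u\|^2_{L^2(\mathcal C)}\le CL^\nu K .
\]
Then \eqref{high} gives
$d\langle Z\rangle\le C\eps L^{2\gamma-2+\nu}K\,dt$. Therefore
\[
Z_t\le\delta^{\sigma s_c}K_*+\frac CT\int_0^tK .
\]

Lemma \ref{modul} and the three steps yield
\[
K(t)\le C(\delta^{\sigma s_c}+o(1))K_*+\frac CT\int_0^tK,\qquad t\le\tau .
\]
By Gronwall's lemma, $K(\tau)\le C(\delta^{\sigma s_c}+o(1))K_*$. We choose
$\delta$ so that $C\delta^{\sigma s_c}\le1/2$. For small $T$ this contradicts
$K(\tau)=K_*$.
\end{proof}

\begin{rmrk}
The noises of \cite{FW} are only assumed radonifying into $W^{1,12}\cap H^1$,
with $d=3$ and $\sigma=1$. For this larger class the same argument with $v=0$
gives $\mathcal P_R\le\exp(-c\eps^{-1}T^{-5/3})$. Indeed $L=T^{1/3}$ and
$K_*=\delta L^{-2}$. While $K\le K_*$, the proof of Lemma \ref{local} gives
$\sum\mu_n^6\le CL^6$ and $\sum\mu_n^3\le CL^{3/2}$, whence
\[
\|u\|_3^3\le C\Big(\sum\mu_n^6\Big)^{1/4}K^{3/4}+CL^{-3/2}\sum\mu_n^3\le C .
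\]
Since $f\in L^3$, we get $\int\rho f\le C$, and the martingale in \eqref{ham}
satisfies $d\langle Z\rangle\le C\eps K\,dt$. We conclude as above, with
$y=\eps T$. We do not claim that $5/3$ is sharp in this class.
\end{rmrk}

\subsection{The lower bound}

\begin{prpstn}\label{lower}
Let $R\ge1$ and $\eta>0$. There are $T_0,c>0$ and $C_*\ge1$ with the following
property. Let $T\le T_0$ and $\eps\le1$, and let $\ell\in(0,1]$ satisfy
$\ell^{1+s_c}\ge C_*T^{s_c}$. Let $\psi$ be a lens of aperture $a$ in the
range of $\Phi$, with $\|\nabla^2\psi\|_\infty\le R$. Assume that
\[
\|u_0\|_{H^1}\le R,\quad\|u_0\|_2\ge\ell/R,\quad\|xu_0\|_2\le R\ell^2,\quad
\|(|x|-a)_+u_0\|_2\le T .
\]
Then
\[
\PP(\T\le T)\ge c\exp\Big(-\frac{(I_*+\eta)\|\psi\|_\Phi^2}{\eps T^3}\Big).
\]
\end{prpstn}

\begin{proof}
{\bf Step 1: Change of measure.} For $\theta\in(0,\omega)$ let
$b=\theta+\cl(\theta)/|\cl'(\theta)|$. Since $b\to\omega$ as
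$\theta\to\omega$, we can fix $\theta$ so that $b^3\omega/6\le I_*+\eta/2$.
Set $t_1=\theta T/b$ and
\[
h(t)=(b/T)^2\cl^2(bt/T)\ \text{ for }t\le t_1,\qquad
h(t)=0\ \text{ for }t>t_1 .
\]
We are in case (b). We have $\alpha(t)=\cl(bt/T)$ on $[0,t_1]$. Afterwards
$\alpha$ is affine, and it vanishes at $T$ by the choice of $b$. Hence
\begin{gather*}
\dot\alpha\le0,\qquad
\|\nabla v\|_\infty\le C/T\ \text{ and }\ h\le C/T^2\ \text{ on }[0,t_1],\\
v=-\frac x{2s}\ \text{ on }[t_1,T),\quad\text{where }s=T-t .
\end{gather*}

Write $\psi=\Phi g_0$ with $\|g_0\|_2=\|\psi\|_\Phi$. Let
$g=\eps^{-1/2}hg_0$, and let $n$ be the norm of $g$ in $L^2(0,T;L^2)$. Then
\[
\frac{n^2}2\le\frac{(I_*+\eta/2)\|\psi\|_\Phi^2}{\eps T^3}.
\]
By Girsanov's theorem, $\tilde W_c=W_c-\int_0^\cdot g$ is a cylindrical Wiener
process under a probability $\tilde\PP$ such that
$d\PP/d\tilde\PP=\exp(-\int(g,d\tilde W_c)-n^2/2)$. The stochastic integral
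exceeds $2n$ with $\tilde\PP$-probability at most $1/4$. So if
\begin{equation}\label{half}
\tilde\PP(\T\le T)\ge1/2,
\end{equation}
then $\PP(\T\le T)\ge\frac14e^{-2n-n^2/2}$. Since
$2n\le\eta'n^2+1/\eta'$ for every $\eta'>0$, it remains to prove \eqref{half}.

With $\tilde W=\Phi\tilde W_c$ we have
$\nabla d\Xi^\sharp=\sqrt\eps\,\nabla d\tilde W+h(\nabla\psi-x)\,dt$. Let
\[
Z_t=-2\sqrt\eps\int_0^t\!\!\int j_v\cdot\nabla d\tilde W,\qquad
\hat Z_t=\int_{t_1\wedge t}^ts^2\,dZ,\qquad t<\T\wedge T .
\]
Then $d\langle Z\rangle\le CK\,dt$. We apply \eqref{mart} under $\tilde\PP$
with $x=3$, first to $Z$ with $y=1$, then to $\hat Z$ with $y=T^2$. With
probability at least $1-2e^{-3}>1/2$,
\begin{equation}\label{good}
Z_t\le3+C\int_0^tK,\qquad
\hat Z_t\le3T^2+C\int_{t_1\wedge t}^ts^2K\qquad\text{for all }t<\T\wedge T .
\end{equation}
We assume \eqref{good} and $\T>T$, and we derive a contradiction. The
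constants below do not depend on $C_*$, $\ell$ or $a$.

{\bf Step 2: The lens acts.} Let $\zeta=(|x|-a)_+$. By \eqref{mass}, and since
$v\cdot\nabla\zeta\le0$,
\begin{equation}\label{weights}
\frac d{dt}\|\zeta u\|_2\le2K^{1/2},\qquad
\frac d{dt}\frac{\|xu\|_2}{\alpha}\le\frac{2K^{1/2}}{\alpha}.
\end{equation}
Let $K_*>R^2$ be a constant, and consider times $t\le t_1$ up to which
$K\le K_*$. We use Lemma \ref{local} with $L=T^{1/2}$, so that
$r\le(TK_*)^{1/2}$. The last two terms in \eqref{loc2} tend to $0$ with $T$.
Hence $U\le C$, with $C$ independent of $K_*$, once $T$ is small in terms of
$K_*$.

Let $\bar K(t)=\sup_{[0,t]}K$. By \eqref{lens} and \eqref{weights},
\[
\Big|h\int j_v\cdot(\nabla\psi-x)\Big|\le
\frac C{T^2}\big(T+2T\bar K^{1/2}\big)\bar K^{1/2}\le\frac CT(1+\bar K).
\]
Also $|\mathcal D|\le C(K+U)/T$, since $\nabla\dv v=0$. Lemma \ref{modul} and
\eqref{good} give $\bar K(t)\le C+\frac CT\int_0^t\bar K$. So
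$\bar K\le C_1$, with $C_1$ independent of $K_*$. We take $K_*>C_1$, and the
bound then holds on all of $[0,t_1]$. Since $\ell^2\ge T$, we conclude from
\eqref{weights} that
\begin{equation}\label{t1}
H_v(t_1)\le C,\qquad\|xu(t_1)\|_2\le C\ell^2 .
\end{equation}

{\bf Step 3: The wave collapses.} On $[t_1,T)$ we have
\[
\mathcal D=\frac2sH_v-\frac{c_\sigma}sU,\qquad
c_\sigma=\frac{d\sigma-2}{\sigma+1}>0 .
\]
So $\mathcal E=s^2H_v$ satisfies
$d\mathcal E=(-c_\sigma sU+\eps s^2\int\rho f)\,dt+d\hat Z$. Moreover
$s^2K\le\mathcal E_++s^2U$. By \eqref{good} and \eqref{t1},
\[
\mathcal E(t)+c_\sigma\int_{t_1}^tsU\le
CT^2+C\int_{t_1}^t(\mathcal E_++s^2U).
\]
For small $T$ the term $Cs^2U$ is at most $c_\sigma sU/2$. Gronwall's lemma
then gives
\[
\mathcal E(t)+\frac{c_\sigma}2\int_{t_1}^tsU\le CT^2 .
\]
Now $\mathcal E=s^2H+s\int x\cdot j+\frac14\|xu\|_2^2$. Because $\T>T$, this
has a nonnegative limit as $t\to T$. Therefore
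\begin{equation}\label{sU}
\int_{t_1}^TsU\,dt\le CT^2,\qquad K\le\frac{CT^2}{s^2}+U .
\end{equation}

By \eqref{sU} and the Cauchy--Schwarz inequality,
$\int_{t_1}^tK^{1/2}/s\le CT/(T-t)$. On $[t_1,T)$ the function $\alpha$ is
proportional to $s$, and $T-t_1\ge cT$. So \eqref{weights} and \eqref{t1} give
\[
\|xu(t)\|_2\le C\big(s\ell^2/T+T\big).
\]
Let $s_0=T^2/\ell^2$. Since $\ell^2\ge T^{2s_c/(1+s_c)}$, we have
$s_0\le T-t_1$ for small $T$. For $s\le s_0$ we get $\|xu\|_2\le CT$. Half of
the mass, hence at least $c\ell^2$, then lies in a ball of radius $CT/\ell$.
H\"older's inequality gives $U\ge c\,\ell^{2\sigma+2}(\ell/T)^{d\sigma}$. Thus
\[
\int_{t_1}^TsU\,dt\ge cs_0^2\,\ell^{2\sigma+2}(\ell/T)^{d\sigma}
=cT^2\Big(\frac{\ell^{1+s_c}}{T^{s_c}}\Big)^{2\sigma}
\ge cC_*^{2\sigma}T^2 .
\]
This contradicts \eqref{sU} when $C_*$ is large, and \eqref{half} follows.
\end{proof}

\subsection{End of the proof}
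If $\gamma>2$, then $\lambda\to\Lambda$ and $L^{4-2\gamma}\to\infty$ as
$T\to0$. We let $\vartheta^2/2$ increase to $I_*$ in Proposition \ref{upper}
and obtain (i). Statement (ii) is Proposition \ref{lower} with $\ell=1$, $R$
large and $\eta\to0$.

In (iii) we have $\nu=2$, $L=T^{s_c/(1+s_c)}$ and
$\lambda=C_\Phi L^{\gamma-2}$. Since $L^{4-2\gamma}T^{-3}=T^{-\beta}$,
Proposition \ref{upper} gives the upper bound. For the lower bound, fix a lens
$\psi_1\in C_c^\infty$ of aperture $1$. Fix also a nonzero
$\varphi\in C_c^\infty(B(0,1))$ with $\|\varphi\|_{H^1}\le R$. We apply
Proposition \ref{lower}, with a larger value of $R$, to
\[
\ell=a=(C_*T^{s_c})^{1/(1+s_c)},\qquad u_0=\ell^{1-d/2}\varphi(x/\ell),\qquad
\psi=\ell^2\psi_1(x/\ell).
\]
By (N), $\|\psi\|_\Phi\le C\|\psi\|_{H^k}\le C\ell^{2-\gamma}$ for small $T$.
Hence $\|\psi\|_\Phi^2T^{-3}\le CT^{-\beta}$, which proves (iii).\qed

\section{Applications to two families of noises}\label{s5}

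\subsection{A fluctuating trap}
The collapse of a condensate in a harmonic trap whose strength fluctuates is
studied in the physics literature, see \cite{GAB}. We consider a trap of
finite depth,
\[
W(t,x)=\psi(x)B(t),
\]
where $B$ is a real Brownian motion and $\psi\in C_c^\infty$ is a lens of
aperture $a$ with $\|\nabla^2\psi\|_\infty=1$. Such lenses exist. It suffices
to take a radial profile whose second derivative is bounded by $1$, equals $1$
on $[0,a]$, and has compact support and zero integral.

\begin{prpstn}
For every nonzero $u_0\in H^1$ which vanishes for $|x|>a$, and uniformly in
$\eps\in(0,1]$,
\[
\lim_{T\to0}\eps T^3\log\PP(\T\le T)=-I_* .
\]
\end{prpstn}

\begin{proof}
Here $\Lambda=\|\psi\|_\Phi=1$, so (i) and (ii) of Theorem \ref{main} give the
same constant.
\end{proof}

\subsection{Nondegenerate noises of prescribed regularity}
Let $\gamma>1$, $k=\gamma+d/2$, $n>d/2$, and
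\[
\Phi g=(1-\Delta)^{-k/2}\big(\langle x\rangle^{-n}g\big).
\]
Then (A$_\gamma$) holds. So does (N), because
\begin{equation}\label{cm}
\|\psi\|_\Phi=\|\langle x\rangle^n(1-\Delta)^{k/2}\psi\|_2\le
C\|\langle x\rangle^n\psi\|_{H^k}.
\end{equation}

\begin{prpstn}
For this noise the following holds.
\begin{enumerate}
\item[(i)] Let $\gamma>2$, and let $u_0\in H^1$ be nonzero with
$|x|^mu_0\in L^2$ for every $m\ge0$. Then, for fixed $\eps$,
\[
\lim_{T\to0}\frac{\log|\log\PP(\T\le T)|}{|\log T|}=3 .
\]
If $u_0$ has compact support, then $-\eps T^3\log\PP(\T\le T)$ stays between
two positive constants for small $T$.
\item[(ii)] Let $d=1$ and $2<\gamma\le3$. For every $R>0$, and uniformly in
$\eps\in(0,1]$,
\[
\lim_{T\to0}\eps T^3\log\mathcal P_R(\eps,T)=-\frac{I_*}{\Lambda^2},\qquad
\Lambda^2=\mathbb E\big[\partial_x^2W(1,0)^2\big].
\]
\item[(iii)] Let $d=3$, $\sigma=1$, $\gamma\neq2$, and
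$\beta=\min(3,(5+2\gamma)/3)$. For every $R>0$, the quantity
$-\eps T^\beta\log\mathcal P_R(\eps,T)$ stays between two positive constants
for small $T$.
\end{enumerate}
\end{prpstn}

\begin{proof}
Statement (iii) and the last part of (i) follow from Theorem \ref{main}, since
all smooth compactly supported lenses lie in the range of $\Phi$. For the
first part of (i), fix $\kappa>0$ and let $a=T^{-\kappa}$. For small $T$ we
have $\|(|x|-a)_+u_0\|_2\le T$. By \eqref{cm}, the lens
$\psi=a^2\psi_1(x/a)$ satisfies $\|\psi\|_\Phi\le Ca^{n+2+d/2}$. Proposition
\ref{lower} with $\ell=1$ gives
\[
-\log\PP(\T\le T)\le CT^{-3-\kappa(2n+4+d)} .
\]
Since $\kappa$ is arbitrary, we conclude with Theorem \ref{main}(i).

For (ii) it is enough to find lenses in the range of $\Phi$, of any positive
apertures, whose norms $\|\psi\|_\Phi$ tend to $1/\Lambda$. Let $G$ be the
kernel of $(1-\partial_x^2)^{-k/2}$. The variance of $\partial_x^2W(1,x)$ is
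$(G''^2*\langle\cdot\rangle^{-2n})(x)$. Both factors have nonnegative Fourier
transforms, so the maximum $\Lambda^2$ is attained at $x=0$. Let
\[
g_0=\Lambda^{-2}\langle x\rangle^{-n}G'',\qquad\psi_0=\Phi g_0 .
\]
Then $\|\psi_0\|_\Phi=1/\Lambda$, the function $\psi_0$ is even, and
$\psi_0''(0)=1$.

Let $\chi\in C_c^\infty$ be equal to $1$ near $0$, and set
$\varrho=\chi\,(\psi_0-\psi_0(0)-x^2/2)$. This function is in $H^k$ and
vanishes at $0$ together with its first two derivatives. Since $k\le7/2$, the
elements of $H^{-k}$ supported at $0$ are combinations of $\delta_0$,
$\delta_0'$ and $\delta_0''$. By the Hahn--Banach theorem, $\varrho$ is the
limit in $H^k$ of smooth functions $\varrho_m$ which vanish near $0$. After
multiplication by a cutoff, they are supported in a fixed compact set. Then
$\psi_0-\varrho+\varrho_m$ is a lens of positive aperture. By \eqref{cm} it
converges to $\psi_0$ for the norm $\|\cdot\|_\Phi$. We apply Theorem
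\ref{main}(ii) to a nonzero datum of norm at most $R$ supported in this
aperture, and let $m\to\infty$.
\end{proof}

\end{document}
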